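\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\fF}{\mathfrak F}
\newcommand{\fI}{\mathfrak I}
\newcommand{\fT}{\mathfrak T}
\newcommand{\lo}{\underline\Phi}
\newcommand{\up}{\overline\Phi}
\newcommand{\ep}{\epsilon}
\newcommand{\Var}{\operatorname{Var}}
\allowdisplaybreaks

\begin{document}

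\title[A sharp FLLN for spatially dense epidemic models]{A sharp law of large numbers, uniform in time, for spatially dense epidemic models with infection-age dependent infectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the spatial SIR epidemic of Pang and Pardoux, in which each individual has a random infectivity depending on its age of infection. For every horizon $T\le\infty$, we show that the functional law of large numbers holds uniformly on $[0,T]$, for all data with a given limit, if and only if the limiting integral equation has a unique solution. The infectivities may be unbounded and dependent, the contact kernel may be unbounded, and the locations may be small. We prove uniqueness on $[0,\infty]$ for every connected integrable graphon under immediate initial forcing. We also obtain error bounds that are uniform in time. If each location has $B$ individuals, $m$ of them initially infected, and the cumulative infectivity has a bounded coefficient of variation, then the error is $O((B/m^3)^{1/4})$ for any number of locations and any contact matrix. This order is optimal.
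\end{abstract}

\maketitle

\section{Introduction}

Spatial epidemic models without movement go back to Kendall \cite{Ken} and, for an infectivity depending on the age of infection, to Diekmann \cite{Die} and Thieme \cite{Thi}. Andersson and Djehiche \cite{AD} derived Kendall's model from a Markovian epidemic. Pang and Pardoux \cite[Theorem 2.1]{PP} obtained the infection-age model as the functional law of large numbers (FLLN) limit of a non-Markovian epidemic with $N$ individuals at $K$ locations. They assume that $K$ and $N/K$ diverge, that the population density is bounded above and below, and that the contact kernel has bounded row and column integrals. Their infectivity functions are i.i.d., bounded, piecewise equicontinuous and independent of the initial infection ages. Bounded c\`adl\`ag infectivities are treated in \cite{FPP} for finitely many patches and in \cite{KP} for a bounded kernel on an unbounded domain. Pang, Pardoux and Velleret \cite{PPV} treat random graphs, with a bounded type-dependent infectivity and an almost everywhere continuous kernel. In these works the convergence is only locally uniform in time.

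Results that reach the end of the epidemic are known for finitely many types; see \cite{BC} for the final size, \cite{BR} for the epidemic curve and \cite{BHI} for the stochastic block model. For Markovian dynamics on general weighted networks, Keliger and R\'ath \cite{KR} give sharp mean-field error bounds, with constants that depend on the horizon and on the interaction rates.

In this paper we first determine when the FLLN holds. Assuming only convergence and uniform integrability of the data, we show that the stochastic epidemic is asymptotically confined between the minimal and maximal solutions of the limiting equation. The FLLN holds on $[0,T]$ when these coincide, and fails for some data with the same limit when they do not (Theorem \ref{thm-FLLN}). The horizon $T=\infty$ is allowed, so the final size is covered. None of the hypotheses of \cite{PP} listed above is needed for this dichotomy, except that convergence in $L^1$ requires $N/K\to\infty$. Theorem \ref{thm-uniq} gives conditions for uniqueness. They cover the setting of \cite{PP} for $T<\infty$, and connected integrable graphons for $T=\infty$. Under the hypotheses of \cite{PP} alone, the convergence need not be uniform in time, even for a positive kernel with infection everywhere (Remark \ref{rem-infinite}).

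We next quantify the approximation. Theorem \ref{thm-universal} bounds the error by a constant times $(B/m^3)^{1/4}$, where $B$ and $m$ are the numbers of individuals and of initial infectives per location. The constant does not depend on time, on $K$ or on the contact matrix, and a lower bound of the same order holds. Thus the FLLN holds uniformly over all contact matrices exactly when $m\gg B^{1/3}$. This is the scale found by Martin-L\"of \cite{ML} for the critical homogeneous epidemic. Theorem \ref{thm-rate} gives the optimal rate $\sqrt{K/N}$, uniformly in time, for square integrable total infectivities and arbitrary initial ages, when the row sums are bounded and the epidemic reaches all locations.

We use the threshold construction of Sellke \cite{Sel}. Monotone iteration and concavity are classical tools for the deterministic equation \cite{Die,Thi,BCDI}; we apply the iteration to the stochastic system as well. This is close in spirit to the finite-depth approximation of the infection graph in \cite{DFS}, for a homogeneous population. The use of symmetry for the final size equation is taken from \cite[Section 5]{BJR}. That the deterministic model bounds the stochastic one in expectation is known in related settings \cite{WBS}.

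\subsection{Organization of the paper}
Section \ref{sec-model} contains the model and the results. The limiting equation is studied in Section \ref{sec-limit}. After the preliminaries of Section \ref{sec-tech}, we prove the FLLN in Section \ref{sec-proof} and the error bounds in Section \ref{sec-rates}.

\subsection{Notation}
Throughout, $g(u)=1-e^{-u}$, with $g(\infty)=1$. For a kernel $\nu(x,\cdot)$ we write $\nu(x,f)$ for the integral of $f$, and $\bar\nu=\int_0^1\nu(x,\cdot)dx$. Random functions on $[0,1]$ converge \emph{in measure} if they do so for $\P\otimes dx$. We treat two regimes together:
\[
\text{(D)}\quad N/K\to\infty,\ \ \|f\|_*=\|f\|_{L^1([0,1])};\qquad
\text{(W)}\quad K\text{ arbitrary},\ \ \|f\|_*=\sup_{r\le1}\Big|\int_0^rf(x)dx\Big|.
\]
We write $f^N\Rightarrow f$ if $\|f^N-f\|_*\to0$ in probability. By Gronwall's lemma we mean that a locally bounded $d\ge0$ with $d(t)\le\int_0^t\ell(a)d(t-a)da$, where $\ell\ge0$ is locally integrable, vanishes. The constants $c,C$ may change from line to line.

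\section{Model and FLLN}\label{sec-model}

\subsection{Model description}
There are $N$ individuals, who do not move. Location $k\le K=K^N$ holds a set $\cP_k$ of $B_k\ge1$ individuals. It is identified with a Borel set $\mathtt I_k$ of measure $1/K$, these sets forming a partition of $[0,1]$. The set $\cP_k$ splits into the initial susceptibles $\cS_k$ and the set $\cT_k$ of individuals infected at times $\tau_j\le0$. For $x\in\mathtt I_k$ we write $\cP_x=\cP_k$, and similarly for $\cS$ and $\cT$.

Individual $j$ has a mark $z_j=(\lambda_j,\eta_j)$, consisting of its infectivity function and the duration of its infection, in the Polish space
\[
\bZ=\{(\lambda,\eta)\in L^1(\R_+)\times\R_+:\ \lambda\ge0,\ \lambda=0\text{ on }[\eta,\infty)\}.
\]
We write $\bZ_{\mathbf D}$ for the same space with $L^1(\R_+)$ replaced by the Skorohod space. We set $\lambda=0$ on $(-\infty,0)$ and
\[
\Lambda(t)=\int_0^t\lambda(a)da,\qquad c_t(z,\tau)=\Lambda(t-\tau)-\Lambda(-\tau),\qquad t\in[0,\infty].
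\]
Each $c_t$ is continuous on $\bZ\times\R$. With $\tau_j$ the infection time of $j$, and sums over the $j\in\cP_k$ that are ever infected, let
\begin{equation}\label{eq-comp}
\begin{aligned}
S^N_k(t)&=B_k-\textstyle\sum_j\one_{\tau_j\le t},& \fI^N_k(t,a)&=\textstyle\sum_j\one_{t-a\le\tau_j\le t<\tau_j+\eta_j},\\
R^N_k(t)&=\textstyle\sum_j\one_{\tau_j+\eta_j\le t},& \fF^N_k(t)&=\textstyle\sum_j\lambda_j(t-\tau_j),
\end{aligned}
\end{equation}
and $I^N_k(t)=\fI^N_k(t,\infty)$. Values at $t=\infty$ are limits. For each of these quantities, and for $B_k$, we put $\bar Z^N(x)=(K/N)Z_k$ on $\mathtt I_k$.

The contact matrix $(\beta^N_{kl})$ is nonnegative and deterministic, as are the $B_k$. As in \cite{PP}, a susceptible at location $k$ is infected at rate $\sum_lw_{kl}\fF^N_l(t)$, where $w_{kl}=\beta^N_{kl}/(KB_k)$. Let $\beta^N$ also denote the integral operator whose kernel equals $\beta^N_{kl}$ on $\mathtt I_k\times\mathtt I_l$. The cumulative pressure at $x\in\mathtt I_k$ is
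\[
\Phi^N(t,x)=\Phi^N_k(t)=\sum_lw_{kl}\int_0^t\fF^N_l(s)ds=\frac1{\bar B^N(x)}\int_0^t\beta^N\bar\fF^N(s,\cdot)(x)\,ds .
\]
Let $(U_j)$ be i.i.d.\ uniform on $(0,1)$, independent of the marks and of the initial configuration. The epidemic is constructed, one infection at a time, by
\[
\tau_j=\inf\{t\ge0:\ g(\Phi^N_k(t))\ge U_j\},\qquad j\in\cS_k .
\]

\subsection{FLLN}
Fix $T\in(0,\infty]$. When $T=\infty$, the interval $[0,T]$ includes $t=\infty$. Define
\[
\nu^N_S(x,\cdot)=\frac KN\sum_{j\in\cS_x}\delta_{z_j},\qquad \nu^N_I(x,\cdot)=\frac KN\sum_{j\in\cT_x}\delta_{(z_j,\tau_j)} .
\]

\begin{assumption}\label{AS-data}
We have $\bar B^N\to\bar B$ in $L^1$, with $\bar B>0$. There are deterministic finite kernels $\nu_S,\nu_I$ such that $\nu^N_S(\cdot,f)\Rightarrow\nu_S(\cdot,f)$ and $\nu^N_I(\cdot,F)\Rightarrow\nu_I(\cdot,F)$ for all bounded continuous $f$ on $\bZ$ and $F$ on $\bZ\times\R$. The variables $c_T(z_j,\tau_j\wedge0)$, $j\le N$, $N\ge1$, are uniformly integrable.
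\end{assumption}

\begin{assumption}\label{AS-beta}
There is a nonnegative kernel $\beta(x,dy)$, which gives each Lebesgue null set measure zero for a.e.\ $x$, such that $\beta\bar B<\infty$ a.e.\ and $\beta^Nf^N\to\beta f$ in measure whenever $0\le f^N\le\bar B^N$ and $\|f^N-f\|_*\to0$.
\end{assumption}

\begin{assumption}\label{AS-jump}
For each $t\in\R$, $\bar\nu_I(\tau=t\text{ or }\tau+\eta=t)=0$.
\end{assumption}

No independence is assumed among the marks and the initial ages, and their laws may depend on the location. Put $\bar S(0,x)=\nu_S(x,1)$ and $G_0(t,x)=\nu_I(x,c_t)$, and define $\bar\lambda$ by $\bar S(0,x)\bar\lambda(a,x)=\int\lambda(a)\nu_S(x,dz)$. The limiting equation is $u=\cA u$ on $[0,T]$, where
\begin{equation}\label{eq-limit}
\cA u(t,x)=\frac1{\bar B(x)}\int\beta(x,dy)\Big[G_0(t,y)+\bar S(0,y)\int_0^t\bar\lambda(a,y)\,g(u(t-a,y))\,da\Big].
\end{equation}
Solutions are nonnegative Borel functions, identified when they agree for a.e.\ $x$. With the convention $\infty-a=\infty$, the equation at $t=\infty$ involves only $u(\infty,\cdot)$. It is the final size equation.

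Call $u$ \emph{admissible} if $u\equiv\infty$, or if for a.e.\ $x$ the function $u(\cdot,x)$ is finite, continuous and nondecreasing on $[0,T]$ with $u(0,x)=0$. For such $u$ let
\[
\mu[u](x,dz,d\tau)=\nu_I(x,dz,d\tau)+\nu_S(x,dz)\,d_\tau g(u(\tau,x)).
\]
The last measure lives on $[0,T]\cap\R$, and equals $\delta_0$ if $u\equiv\infty$. The bracket in \eqref{eq-limit} is then $\mu[u](y,c_t)$. Given an admissible solution $\Phi$, we define $\bar S,\bar R,\bar\fI,\bar\fF$ by \eqref{eq-comp}, with $\bar B(x)$ in place of $B_k$ and integrals against $\mu[\Phi](x,\cdot)$ in place of the sums. In particular $\bar S(t,x)=\bar S(0,x)e^{-\Phi(t,x)}$.

\begin{theorem}\label{thm-FLLN}
Let $T\in(0,\infty]$, and let Assumptions \ref{AS-data} and \ref{AS-beta} hold.
\begin{enumerate}
\item[(i)] The equation $u=\cA u$ has a minimal solution $\lo$ and a maximal solution $\up$. For each $t\in[0,T]$, both $(\lo(t,\cdot)-\Phi^N(t,\cdot))^+$ and $(\Phi^N(t,\cdot)-\up(t,\cdot))^+$ tend to $0$ in measure.
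\item[(ii)] If $\lo=\up$ and Assumption \ref{AS-jump} holds, then in probability
\[
\sup_{t\in[0,T],\,a\in[0,\infty]}\Big(\|\bar S^N(t)-\bar S(t)\|_*+\|\bar R^N(t)-\bar R(t)\|_*+\|\bar\fI^N(t,a)-\bar\fI(t,a)\|_*\Big)\to0 .
\]
Suppose also that Assumption \ref{AS-data} holds with $\bZ_{\mathbf D}$, that the variables $\sup_a\lambda_j(a)$ are uniformly integrable, and that $\bar\nu_I(\lambda\text{ jumps at }t-\tau)=0$ for each $t$. Then $\sup_{t\in[0,T]}\|\bar\fF^N(t)-\bar\fF(t)\|_*\to0$ in probability.
\item[(iii)] If $\lo\ne\up$, one can modify the marks and the initial configurations, keeping $B_k$, $\beta^N$ and Assumption \ref{AS-data} with the same $\nu_S,\nu_I$, so that $\bar S^N$ does not converge in probability, uniformly on $[0,T]$, to any deterministic limit.
\end{enumerate}
\end{theorem}

The next two results make the hypotheses explicit. Let $\fT^N_k(a)=\#\{j\in\cT_k:\tau_j\ge-a\}$.

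\begin{prop}\label{prop-suff}
{\rm(a)} Let the marks be i.i.d.\ and independent of the initial configuration, and let $\bar B^N\to\bar B>0$ in $L^1$. Suppose that $\bar\fT^N(a,\cdot)\Rightarrow\bar\fT(a,\cdot)$ for all $a\in[0,\infty]$, where $\bar\fT(\cdot,x)$ is the distribution function of an atomless finite measure on $\R_+$. Suppose that $\{\Lambda(a+T)-\Lambda(a):a\ge0\}$ is uniformly integrable, for example that $\E\Lambda(\infty)<\infty$. Then Assumptions \ref{AS-data} and \ref{AS-jump} hold. If $\lambda$ is c\`adl\`ag and $\E\sup_a\lambda(a)<\infty$, so do the additional conditions in Theorem \ref{thm-FLLN}(ii).

{\rm(b)} Let $\sup_N\|\bar B^N\|_\infty<\infty$ and $\beta(x,dy)=\beta(x,y)dy$ with $\beta\in L^1([0,1]^2)$. Assumption \ref{AS-beta} holds in regime {\rm(D)} if $\|\beta^Nf-\beta f\|_1\to0$ for every bounded $f$. It holds in regime {\rm(W)} if $\beta^N\to\beta$ in cut norm, that is, in the norm of operators from $L^\infty$ to $L^1$.
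\end{prop}

When $\bar\lambda(a,x)=\bar\lambda(a)$ does not depend on $x$, we write
\[
\bar\Lambda(t)=\int_0^t\bar\lambda(a)da,\qquad \cK f=\frac{\beta(\bar S(0,\cdot)f)}{\bar B},\qquad u_0(t)=\frac{\beta G_0(t,\cdot)}{\bar B},\qquad\Sigma=\{\bar S(0,\cdot)>0\}.
\]

\begin{theorem}\label{thm-uniq}
Under Assumptions \ref{AS-data} and \ref{AS-beta}, if $\bar\lambda$ does not depend on $x$, then $\lo=\up$ in each of the following cases.
\begin{enumerate}
\item[(a)] $T<\infty$, and either $\cK$ is bounded on $L^p(\bar B\,dx)$ for some $p\in[1,\infty]$, or $\bar\lambda$ vanishes near $0$.
\item[(b)] $T=\infty$, $\cK$ is compact on $L^p(\bar B\,dx)$ for some $p\in[1,\infty)$, and $\lo(\infty,\cdot)>0$ a.e.
\item[(c)] $T\le\infty$, and $\beta$ has a symmetric density with $\int\bar B\,\beta\bar B\,dx<\infty$. Moreover $\beta$ is connected on $\Sigma$, meaning that $\Sigma$ cannot be split into two sets of positive measure between which $\beta=0$ a.e., and for every $t>0$ the function $u_0(t)$ is not a.e.\ zero on $\Sigma$.
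\end{enumerate}
\end{theorem}

\begin{remark}
In the setting of \cite{PP}, Proposition \ref{prop-suff} applies in regime (D) for every finite $T$, and $\cK$ is bounded on $L^\infty$. With $\bar\Upsilon=-\partial_t\bar S=\bar S\,\beta\bar\fF/\bar B$, the limit satisfies
\[
\bar\fF(t,x)=\int_0^\infty\bar\lambda(a+t)\bar\fT(da,x)+\int_0^t\bar\lambda(t-s)\bar\Upsilon(s,x)ds .
\]
We thus recover the convergence in \cite[Theorem 2.1]{PP}. Regime (W) includes $K=N$, that is, one individual at each vertex of a weighted graph converging in cut norm.
\end{remark}

\subsection{Error bounds}\label{sec-err}
Here $N$ is fixed, the initial configuration is deterministic, and the marks are i.i.d.\ with $0<\E\Lambda(\infty)^2<\infty$. Let $\bar\lambda=\E\lambda$ and $n_k=|\cS_k|$. The deterministic model with the same $K$ locations is
\begin{equation}\label{eq-det}
\phi_k(t)=\sum_lw_{kl}G_l(t),\qquad G_l(t)=\sum_{j\in\cT_l}\E c_t(z_j,\tau_j)+n_l\int_0^t\bar\lambda(t-s)g(\phi_l(s))ds .
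\end{equation}
It has a unique solution on $\R_+$, which we extend to $t=\infty$ by continuity. Let $\tilde\tau_j=\inf\{t:g(\phi_k(t))\ge U_j\}$ for $j\in\cS_k$, and $\tilde\tau_j=\tau_j$ otherwise. The deterministic compartments $S_k,I_k,R_k$ are the expectations of \eqref{eq-comp} with $\tilde\tau_j$ in place of $\tau_j$; thus $S_k=n_ke^{-\phi_k}$. Put
\[
\cE_k(t)=B_k^{-1}\big(|S^N_k(t)-S_k(t)|+|I^N_k(t)-I_k(t)|+|R^N_k(t)-R_k(t)|\big).
\]

\begin{theorem}\label{thm-universal}
Suppose that location $k$ has $m_k\ge1$ individuals infected at time $0$ and $B_k-m_k$ susceptibles. Let $\delta=\max_k(B_k/m_k^3)^{1/4}$.
\begin{enumerate}
\item[(i)] If $\Var\Lambda(t)\le\sigma^2\bar\Lambda(t)^2$ for all $t$, then for every $K$, every contact matrix and every $k$,
\[
\sup_{t\in[0,\infty]}\E\,\cE_k(t)\le C(1+\sigma)\delta,\qquad \E\sup_{t\in[0,\infty]}\cE_k(t)\le C\sqrt{(1+\sigma)\delta},
\]
where $C$ is an absolute constant.
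\item[(ii)] There are $c,B_*>0$, depending only on the law of $\lambda$, with the following property. If $K\ge2$, $B_k\equiv B\ge B_*$ and $m_k\equiv m\le B/2$, then some contact matrix satisfies $\E\,\cE_k(\infty)\ge c\min(1,\delta)$ for all $k\ge2$.
\end{enumerate}
\end{theorem}

The variance condition holds with $\sigma=1$ in the Markovian SIR model. It holds with some $\sigma$ whenever $\lambda$ is bounded and c\`adl\`ag with $\bar\lambda(0)>0$. It can fail when there is a random latent period, a case covered by the next result.

\begin{theorem}\label{thm-rate}
Let the initial ages be arbitrary. Suppose that $\sum_lw_{kl}B_l\le C_0$ and $\phi_k(t_0)\ge c_0>0$ for all $k$, with $t_0<\infty$. Then
\[
\max_k\E\sup_{t\in[0,\infty]}\cE_k(t)\le C\big(\min_kB_k\big)^{-1/2},
\]
where $C$ depends only on $C_0,c_0,t_0$ and the law of $\lambda$.
\end{theorem}

\begin{remark}
Under the bounds of \cite{PP} on $\bar B^N$ and $\beta^N$, the first hypothesis of Theorem \ref{thm-rate} holds and the rate is $\sqrt{K/N}$. This rate is optimal, by the example that proves Theorem \ref{thm-universal}(ii) with $m=\lfloor B/2\rfloor$. Neither theorem bounds the deterministic discretization error between \eqref{eq-det} and \eqref{eq-limit}. We do not know whether the square root in the second bound of Theorem \ref{thm-universal}(i) can be removed; this does not affect the threshold $m\gg B^{1/3}$.
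\end{remark}

\section{The limiting equation}\label{sec-limit}

\begin{lemma}\label{lem-extremal}
Under Assumptions \ref{AS-data} and \ref{AS-beta}, $\cA$ preserves admissibility. The limits $\lo=\lim_n\cA^n0$ and $\up=\lim_n\cA^n\infty$ exist and are the minimal and maximal solutions. They are nondecreasing in $t$, continuous at finite times and bounded by $C\beta\bar B/\bar B$. Moreover $\lo$ is admissible.
\end{lemma}

\begin{proof}
By Assumption \ref{AS-data}, $\E[\nu^N_I(x,c_T\wedge M)+\nu^N_S(x,\Lambda(T)\wedge M)]\le C\bar B^N(x)$. Integrate over an interval and let $N$, then $M$, tend to infinity. This gives $\mu[\infty](\cdot,c_T)\le C\bar B$ a.e., and hence $\cA u\le C\beta\bar B/\bar B$ for all $u$. Since $\cA u(t)=\beta\mu[u](\cdot,c_t)/\bar B$, admissibility is preserved, by dominated convergence.

As $\cA$ is monotone, $\cA^n0$ increases, $\cA^n\infty$ decreases, and every solution lies between them. The limits are solutions by dominated convergence. They are continuous at finite times because the convolution of an integrable function with a bounded one is continuous. For $T=\infty$, exchanging two increasing limits shows that $\lo$ is continuous at $\infty$.
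\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-uniq}]
Write $u=\lo$ and $v=\up$. The equation reads
\[
u(t)=u_0(t)+\int_0^t\bar\lambda(a)\,\cK g(u(t-a))\,da,
\]
so it suffices to prove that $u=v$ on $\Sigma$.

(a) The function $d=g(v)-g(u)$ satisfies $0\le d(t)\le v(t)-u(t)=\int_0^t\bar\lambda(a)\cK d(t-a)da$. If $\cK$ is bounded, apply Gronwall's lemma to $\|d(t)\|_p$. If $\bar\lambda=0$ on $[0,\ep]$, then $d=0$ on $[0,n\ep]$ by induction on $n$.

(b) By (a), only $t=\infty$ remains, and we drop it from the notation. The operator $L=e^{-u}\bar\Lambda\cK$ is positive and compact, and $d\le e^{-u}(v-u)=Ld$. If $d\ne0$, the spectral radius $r$ of $L$ is at least $1$. By the Krein--Rutman theorem \cite{KRu}, $L^*\psi=r\psi$ for some nonzero $\psi\ge0$. Let $f=ue^{-u}$, so that $0<f<g(u)$. Then
\[
u-\bar\Lambda\cK f=u_0+\bar\Lambda\cK(g(u)-f)>0\quad\text{a.e.},
\]
since the right side can vanish only where $u$ does. Thus $Lf<f$ a.e., which contradicts $\langle\psi,Lf\rangle=r\langle\psi,f\rangle$.

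(c) The operator $\cK$ is symmetric with respect to $\pi=\bar S(0,\cdot)\bar B\,dx$, and $\int v(T)d\pi<\infty$ by Lemma \ref{lem-extremal}.

\emph{Finite times.} We may take $T<\infty$ and, by (a), $\bar\Lambda(t)>0$ for all $t>0$. For $s<t$ we have $u(t)\ge\bar\Lambda(t-s)\cK g(u(s))$. Letting $s\uparrow t$ shows that $\cK g(u(t))=0$ wherever $u(t)=0$. Since $u\ge u_0$, connectedness gives $u(t)>0$ a.e.\ on $\Sigma$ for every $t>0$.

Fix $\ep>0$ and let $d(t)=(v(t-\ep)-u(t))^+$, with $v=0$ at negative times. As $u_0$ is nondecreasing and $g$ is concave,
\[
d(t)\le\int_0^t\bar\lambda(a)\,\cK\big(e^{-u(t-a)}d(t-a)\big)da .
\]
Suppose that $d=0$ on $[0,r]\times\Sigma$ for some $r<T$; this holds for $r=\ep$. Put $b=r/3$ and $Lf=\cK(e^{-u(r)}f)$. The operator $L$ is symmetric with respect to $\pi_r=e^{-u(r)}\pi$. Define
\[
\Lambda_n(b)=\int_{a_1+\dots+a_n\le b}\bar\lambda(a_1)\cdots\bar\lambda(a_n)\,da_1\cdots da_n>0 .
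\]
We have $e^{-u(s)}\le e^{-u(r)}$ for $s\ge r$, and $g(u(s))\ge e^{-u(r)}u(s)$ for $s\le r$. Iterating the inequality for $d$ and the equation for $u$ therefore gives, for $r\le t\le(r+b)\wedge T$,
\[
d(t)\le\Lambda_n(b)L^nv(T),\qquad u(r)\ge\Lambda_n(2b)L^nu(b).
\]
By symmetry, and since $ue^{-u}\le1$,
\begin{equation}\label{eq-pair}
\int d(t)u(b)\,d\pi_r\le\Lambda_n(b)\int v(T)L^nu(b)\,d\pi_r\le\frac{\Lambda_n(b)}{\Lambda_n(2b)}\int v(T)\,d\pi .
\end{equation}
Clearly $\Lambda_n(b)\le\bar\Lambda(b)\Lambda_{n-1}(b)$. Inserting the factor $a_1+\dots+a_n\le2b$ in the integral $\Lambda_n(2b)$ gives
\[
2b\,\Lambda_n(2b)\ge n\Lambda_{n-1}(b)\int_0^ba\bar\lambda(a)da .
\]
So the ratio in \eqref{eq-pair} is $O(1/n)$, and $d(t)=0$ on $\Sigma$ because $u(b)>0$ there. We may thus replace $r$ by $4r/3$ and repeat. Hence $v(t-\ep)\le u(t)$ on $\Sigma$ for all $t\le T$, and we let $\ep\to0$.

\emph{The time $t=\infty$.} We may assume $\bar\Lambda(\infty)>0$, and then $u>0$ on $\Sigma$ as above. Symmetry gives $\int(u-u_0)g(v)d\pi=\int(v-u_0)g(u)d\pi$, that is,
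\[
\int\big(vg(u)-ug(v)\big)d\pi+\int u_0\big(g(v)-g(u)\big)d\pi=0 .
\]
Both integrands are nonnegative and $g(u)/u$ is strictly decreasing, so $u=v$ on $\Sigma$.
\end{proof}

\begin{remark}
Uniqueness can fail in finite time. Take $\bar B=\bar S(0,\cdot)=1$, $\lambda=\one_{[0,1)}$ and $\beta(x,y)=(xy)^{-2/3}$. Then $\lo=0$. On the other hand $x^{-2/3}\psi(t)$ is a solution on $[0,1]$ if $\psi(0)=0$ and $\psi'=\int_0^1y^{-2/3}g(y^{-2/3}\psi)dy$. The right side is at least $3g(1)\sqrt\psi$ for $\psi\le1$, so there is a nonzero solution. The condition on $u_0$ in (c) therefore cannot be dropped.
\end{remark}

\begin{remark}\label{rem-infinite}
Uniqueness can fail at $t=\infty$ within the setting of \cite{PP}. Take $\bar B=1$, $\E\Lambda(\infty)=1$, $\bar\fT(\infty,x)=x^3/2$ and
\[
\beta(x,y)=16x^{-1}\one_{x/4<y<x/2}+x^3 .
\]
This kernel is positive a.e.\ and has bounded row and column integrals. It maps $x^3$ to a function at most $x^3/2$. So at $t=\infty$ we have $\cA(x^3)\le x^3$, while $\cA1\ge2g(1)>1$. Hence $\lo(\infty,x)\le x^3$ and $\up(\infty,x)\ge1$. By Theorem \ref{thm-FLLN}(iii), the locally uniform convergence cannot in general be made uniform.
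\end{remark}

\section{Some technical preliminaries}\label{sec-tech}

In this section and the next, $\bZ$ may be replaced by $\bZ_{\mathbf D}$, except in the proof of Theorem \ref{thm-FLLN}(iii).

\begin{lemma}\label{lem-centred}
Let $\bar B^N\to\bar B$ in $L^1$. Suppose that, conditionally on some $\sigma$-field, the random functions $\xi_j(\cdot)$, $j\le N$, are independent, centered and bounded by a fixed constant. Then $\Delta^N(x):=\frac KN\sum_{j\in\cP_x}\xi_j(x)\Rightarrow0$.
\end{lemma}

\begin{proof}
We have $\E|\Delta^N(x)|\le C(K\bar B^N(x)/N)^{1/2}$, which settles regime (D). In regime (W), $\int_0^r\Delta^N$ is a sum of $N$ conditionally independent centered terms bounded by $C/N$, so it tends to $0$ in $L^2$. The convergence is uniform in $r$ because $|\Delta^N|\le C\bar B^N$.
\end{proof}

\begin{lemma}\label{lem-threshold}
Let Assumption \ref{AS-data} hold. Let $p^N$ be random $[0,1]$-valued functions, which may depend on the $U_j$, converging in measure to a deterministic $p$. If $\one_{U_j<p^N(x)}\le\chi_j(x)\le\one_{U_j\le p^N(x)}$, then for bounded continuous $f$,
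\[
\frac KN\sum_{j\in\cS_x}f(z_j)\chi_j(x)\Rightarrow p(x)\nu_S(x,f).
\]
\end{lemma}

\begin{proof}
For $\ep>0$,
\[
|\chi_j(x)-\one_{U_j\le p(x)}|\le\one_{|U_j-p(x)|\le\ep}+\one_{|p^N(x)-p(x)|>\ep}.
\]
Since $(\bar B^N)$ is uniformly integrable, we may replace $\chi_j(x)$ by $\one_{U_j\le p(x)}$. By Lemma \ref{lem-centred}, we may then replace it by $p(x)$. It remains to see that $p\,\nu^N_S(\cdot,f)\Rightarrow p\,\nu_S(\cdot,f)$. This is clear in regime (D). In regime (W) it is clear when $p$ is constant on each of finitely many intervals, and it follows in general by approximating $p$ in $L^1(\bar B\,dx)$.
\end{proof}

\begin{lemma}\label{lem-uniform}
Let $\mu^N$ be random and $\mu$ deterministic kernels from $[0,1]$ to $\bZ\times\R$, with $\bar\mu$ finite. Let $\mathcal C$ be the vector space of bounded Borel functions $F$ such that $\mu^N(\cdot,F)\Rightarrow\mu(\cdot,F)$.
\begin{enumerate}
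\item[(a)] If $\mathcal C$ contains $f(z)\one_{\tau\le s}$ for all bounded continuous $f$ and all $s\le\infty$, then it contains all bounded continuous functions. The same holds with $\one_{\tau<s}$.
\item[(b)] Suppose that $\mathcal C$ contains all bounded continuous functions. Let $(F_\theta)$ be uniformly bounded Borel functions indexed by a compact metric space. Suppose that, for each $\theta$, the map $(\theta',y')\mapsto F_{\theta'}(y')$ is continuous at $(\theta,y)$ for $\bar\mu$-a.e.\ $y$. Then $\sup_\theta\|\mu^N(\cdot,F_\theta)-\mu(\cdot,F_\theta)\|_*\to0$ in probability.
\end{enumerate}
\end{lemma}

\begin{proof}
If $F^-\le F\le F^+$, then
\[
\|\mu^N(\cdot,F)-\mu(\cdot,F)\|_*\le\|\mu^N(\cdot,F^-)-\mu(\cdot,F^-)\|_*+(\bar\mu^N+\bar\mu)(F^+-F^-).
\]
When $F^\pm\in\mathcal C$, the right side tends to $2\bar\mu(F^+-F^-)$. So it suffices to cover the functions concerned by finitely many such brackets, with $\bar\mu(F^+-F^-)$ arbitrarily small.

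(a) Let $F$ be continuous with $|F|\le1$. Choose a compact $H\subset\bZ$ and an interval $J=(-M,M]$ such that $\bar\mu((H\times J)^c)<\ep$. By compactness there are finitely many $z_i\in H$ and continuous $f_i\ge0$ such that $\sum f_i\le1$, with equality on $H$, and $|F(z,\tau)-F(z_i,\tau)|\le\ep$ whenever $f_i(z)>0$ and $\tau\in J$. Let $\psi_i$ be a left-continuous step function, vanishing off $J$ and within $\ep$ of $F(z_i,\cdot)$ on $J$. Then
\[
\Big|F-\sum f_i\psi_i\Big|\le2\ep+1-\one_J\sum f_i ,
\]
which gives the required bracket. For the variant, use $J=[-M,M)$ and right-continuous step functions.

(b) Put
\[
F^+_{\theta,n}(y)=\sup\{F_{\theta'}(y')-n\,\mathrm{dist}(y,y'):\ \mathrm{dist}(\theta,\theta')<1/n,\ y'\in\bZ\times\R\},
\]
and define $F^-_{\theta,n}$ symmetrically. These bounded Lipschitz functions bracket $F_{\theta'}$ for all $\theta'$ near $\theta$, and they converge $\bar\mu$-a.e.\ to $F_\theta$ as $n\to\infty$. Dominated convergence and compactness conclude the proof.
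\end{proof}

\section{Proof of the FLLN}\label{sec-proof}

Let $u$ be a random admissible function, constant on each $\mathtt I_k$. For $j\in\cS_x$ let $\tau_j[u]$ be the first finite time in $[0,T]$ at which $g(u(\cdot,x))\ge U_j$, if there is one. Summing over these $j$, put
\[
\mu^N[u](x,\cdot)=\nu^N_I(x,\cdot)+\frac KN\sum_j\delta_{(z_j,\tau_j[u])},\qquad \cA^Nu(t)=\frac{\beta^N\mu^N[u](\cdot,c_t)}{\bar B^N}.
\]
The map $\cA^N$ preserves admissibility and is monotone, and $\Phi^N=\cA^N\Phi^N$ on $[0,T]$. Hence
\begin{equation}\label{eq-sandwich}
(\cA^N)^n0\le\Phi^N\le(\cA^N)^n\infty\qquad\text{for all }n .
\end{equation}

\begin{lemma}\label{lem-step}
Let $u^N$ be as above and let $u$ be deterministic and admissible. Suppose that $g(u^N(t,\cdot))\to g(u(t,\cdot))$ in measure for all $t\in[0,T]$. Then $\mu^N[u^N](\cdot,F)\Rightarrow\mu[u](\cdot,F)$ for all bounded continuous $F$, and $\cA^Nu^N(t)\to\cA u(t)$ in measure for all $t\in[0,T]$.
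\end{lemma}

\begin{proof}
For the part of $\mu^N[u^N]$ coming from the susceptibles, Lemma \ref{lem-threshold} with $p^N=g(u^N(s\wedge T,\cdot))$, $s\in[0,\infty]$, verifies the hypothesis of Lemma \ref{lem-uniform}(a). Together with Assumption \ref{AS-data}, this proves the first claim.

Now $0\le\mu^N[u^N](\cdot,c_t\wedge M)\le M\bar B^N$. Assumption \ref{AS-beta}, applied along almost surely convergent subsequences, gives
\[
\beta^N\mu^N[u^N](\cdot,c_t\wedge M)\to\beta\mu[u](\cdot,c_t\wedge M)\quad\text{in measure}.
\]
As $M\to\infty$, the right side increases to the finite function $\bar B\cA u(t)$. The remainder satisfies
\[
\E\,\beta^N\mu^N[u^N](\cdot,(c_t-M)^+)\le\rho(M)\,\beta^N\bar B^N,\qquad\rho(M)=\sup_{N,j}\E\big(c_T(z_j,\tau_j\wedge0)-M\big)^+ .
\]
Here $\rho(M)\to0$ by uniform integrability, and $\beta^N\bar B^N\to\beta\bar B<\infty$ in measure. Since $\bar B^N\to\bar B>0$, the second claim follows.
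\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-FLLN}]
(i) By Lemma \ref{lem-step} and induction, for each fixed $n$ and $t$ the two bounds in \eqref{eq-sandwich} converge in measure to $\cA^n0$ and $\cA^n\infty$. Let $n\to\infty$ and use Lemma \ref{lem-extremal}.

(ii) The solution $\Phi=\lo$ is admissible. By (i), Lemma \ref{lem-step} applies to $u^N=\Phi^N$ and $u=\Phi$. We use Lemma \ref{lem-uniform}(b) with $\theta=(t,a)\in[0,T]\times[0,\infty]$ and the functions
\[
\one_{\tau\le t},\qquad\one_{\tau+\eta\le t},\qquad\one_{t-a\le\tau\le t<\tau+\eta},\qquad\lambda(t-\tau)\wedge M ,
\]
the last one on $\bZ_{\mathbf D}$. Near any point with $t=\infty$ they are constant, equal to $1,1,0,0$. For finite $t$, the first three are continuous unless $\tau\in\{t,t-a,t-\eta\}$, and the last unless $\tau=t$ or $\lambda$ jumps at $t-\tau$. These events are $\bar\nu_I$-null by assumption. They are null for the other part of $\mu[\Phi]$, because there the law of $\tau$ given $(x,z)$ has no atoms. This proves the claims for $\bar S^N$, $\bar R^N$ and $\bar\fI^N$.

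It remains to remove the truncation in $\bar\fF^N$. Its effect in $L^1$ is at most $N^{-1}\sum_j(\sup\lambda_j-M)^+$ for all $t$, and this has mean at most $\rho'(M)=\sup_{N,j}\E(\sup\lambda_j-M)^+$. Passing to the limit with a second truncation shows that its effect on $\bar\fF(t)$ is also at most $\rho'(M)$. Finally $\rho'(M)\to0$.

(iii) We construct two modifications. For the first, infect each susceptible at time $0$ with probability $\ep$, independently of everything else. By Lemma \ref{lem-centred}, Assumption \ref{AS-data} still holds, and the limiting equation is \eqref{eq-limit} with $g$ replaced by $\ep+(1-\ep)g$. Let $u_\ep$ be its minimal solution. If $u_\ep\ge\theta\up$ with $\theta\in[0,1]$, concavity gives
\[
\ep+(1-\ep)g(u_\ep)\ge(\ep+(1-\ep)\theta)\,g(\up),
\]
and hence $u_\ep\ge(\ep+(1-\ep)\theta)\up$. Iterating from $\theta=0$ yields $u_\ep\ge\up$. By (i), the modified model satisfies $(\up(t)-\Phi^N(t))^+\to0$ in measure. We can let $\ep=\ep_N\to0$ so slowly that this persists for $t$ in a countable dense set containing $T$. The resulting sequence satisfies Assumption \ref{AS-data} with the original $\nu_S,\nu_I$. By (i), monotonicity, and continuity at finite times, $\Phi^N(t)\to\up(t)$ for all $t\in[0,T]$.

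For the second modification, replace $\lambda_j$ by $\lambda_j\one_{[\ep,\infty)}$ for all susceptibles. This map is jointly continuous in $(\ep,z)$, so Assumption \ref{AS-data} still holds. The new equation can be solved successively on intervals of length $\ep$. Its solution is thus unique at finite times, and is at most $\lo$. Let again $\ep_N\to0$ slowly. By Lemma \ref{lem-uniform}(b) the limits $\nu_S,\nu_I$ are the original ones, and as before $\Phi^N(t)\to\lo(t)$ for all finite $t\le T$.

By Lemma \ref{lem-threshold}, the corresponding limits of $\bar S^N(t)$ are $\bar S(0)e^{-\up(t)}$ and $\bar S(0)e^{-\lo(t)}$. If $\lo\ne\up$ at some finite time, then by \eqref{eq-limit} these limits differ at some finite time, and we alternate between the two modifications. Otherwise $T=\infty$ and the two expressions differ only at $t=\infty$. The first modification then has a pointwise limit that is discontinuous at $\infty$, whereas each $\bar S^N$ is continuous there. So the convergence is not uniform.
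\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-suff}]
(a) Let $P$ be the law of the marks. Conditioning on the initial configuration, Lemma \ref{lem-centred} gives
\[
\nu^N_S(\cdot,f)\Rightarrow P(f)\big(\bar B-\bar\fT(\infty,\cdot)\big),\qquad\nu^N_I(\cdot,f\one_{\tau\ge-a})\Rightarrow P(f)\,\bar\fT(a,\cdot).
\]
Now apply Lemma \ref{lem-uniform}(a). Under $\nu_I(x,\cdot)$, the time $\tau$ is atomless and independent of $z$, which gives the conditions on jumps. Uniform integrability follows from the independence of the marks and the ages.

(b) Let $f^N,f$ be as in Assumption \ref{AS-beta}; they are uniformly bounded. In regime (D), the functions $b^N(y)=\int\beta^N(x,y)dx$ converge weakly in $L^1$, so they are uniformly integrable by the Dunford--Pettis theorem. Hence $\|\beta^N(f^N-f)\|_1\le\int b^N|f^N-f|\to0$, while $\beta^Nf\to\beta f$ by hypothesis. In regime (W), $\|(\beta^N-\beta)f^N\|_1\to0$. Also $f^N\to f$ in the weak$^*$ topology of $L^\infty$, so $\beta f^N\to\beta f$ a.e.
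\end{proof}

\section{Proof of the error bounds}\label{sec-rates}

We work in the setting of Section \ref{sec-err} and write $G^N_k(t)=\int_0^t\fF^N_k(s)ds$, so that $\Phi^N_k=\sum_lw_{kl}G^N_l$. Since $S+I+R=B$, it suffices to estimate $S$ and $R$. It also suffices to prove the upper bounds over finite $t$.

\subsection{Proof of Theorem \ref{thm-universal}}

\begin{lemma}\label{lem-mean}
For $j\in\cS_k$, the mark $z_j$ is independent of $(\tau_j,\tilde\tau_j)$. Moreover $\E\Phi^N_k(t)\le\phi_k(t)$.
\end{lemma}

\begin{proof}
Let $\Phi^{N,j}$ be the pressure when $\lambda_j$ is replaced by $0$. It is independent of $(z_j,U_j)$ and agrees with $\Phi^N$ up to time $\tau_j$. This gives the first claim. By induction over the successive infections, $\Phi^{N,j}\le\Phi^N$. Hence
\[
\P(\tau_j\le s)=\E g(\Phi^{N,j}_k(s))\le g(\E\Phi^N_k(s)).
\]
So $\E\Phi^N$ satisfies \eqref{eq-det} with $\le$ in place of equality, and we apply Gronwall's lemma to $\max_k(\E\Phi^N_k-\phi_k)^+$.
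\end{proof}

We need two elementary estimates. Suppose that processes $Y$ and $V\ge0$ satisfy $\E\sup\{Y^2:V\le r\}\le\kappa r$ for all $r>0$. Splitting according to $V\le b$ and $2^{i-1}b<V\le2^ib$ for $i\ge1$ gives
\begin{equation}\label{eq-peel}
\E\sup\frac{Y^2}{b^2+V^2}\le\frac{5\kappa}b\qquad(b>0).
\end{equation}
Next let $\xi(p)=\sum_{j\le n}\one_{U_j\le p}-np$. The process $\xi(p)/(1-p)$ is a martingale with variance $np/(1-p)$. Doob's inequality on $[0,1/2]$ and the symmetry $p\mapsto1-p$ give
\begin{equation}\label{eq-emp}
\E\sup\{\xi(p)^2:\ p\in[0,1],\ np\le r\}\le16r .
\end{equation}

Let $X_k=(1-\Phi^N_k/\phi_k)^+$, with $X_k=0$ when $\phi_k=0$. The following lemma is the main step.

\begin{lemma}\label{lem-main}
Under the hypotheses of Theorem \ref{thm-universal}(i), $\E X_k(t)^2\le\Delta:=C(1+\sigma^2)\delta^2$ for all $k$ and $t$, with $C$ absolute.
\end{lemma}

\begin{proof}
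Fix $t$ with $\bar\Lambda(t)>0$; otherwise $\phi_k(t)=0$. Fix a location and drop its index. Put
\[
\psi=\Phi^N\wedge\phi=(1-X)\phi,\qquad y=ng(\psi),\qquad q=ng(\phi),\qquad b=\sqrt{mB}.
\]
Let $\varpi(ds)=\bar\lambda(t-s)ds/\bar\Lambda(t)$, a probability measure on $[0,t]$, and let $W^2=b^2+\int y^2d\varpi$. Note that $G(t)=\bar\Lambda(t)(m+\int q\,d\varpi)$.

\emph{The noise.} Let $\Xi=\sup_p|\xi(p)|/\sqrt{b^2+n^2p^2}$. By \eqref{eq-peel} and \eqref{eq-emp}, $\E\Xi^2\le C/b$. Label the susceptibles of the location $1,\dots,n$ by increasing threshold; their marks remain i.i.d. Let $\mathcal G_i$ be generated by all thresholds, the marks of all other individuals, and $z_1,\dots,z_i$. Individuals $i,\dots,n$ exert no pressure before $\tau_i$. So $\hat\tau_i=\tau_i\vee\tilde\tau_i$, the first time at which $g(\psi)\ge U_i$, is $\mathcal G_{i-1}$-measurable. Define
\[
M_i=\sum_{h\le i}\frac{(\Lambda_h-\bar\Lambda)(t-\hat\tau_h)}{\bar\Lambda(t)},\qquad V_i=\sum_{h\le i}\frac{\bar\Lambda(t-\hat\tau_h)}{\bar\Lambda(t)} .
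\]
Then $M$ is a martingale, $V$ is predictable and nondecreasing, and $\langle M\rangle_i\le\sigma^2V_i$. Stop before $V$ exceeds $r$, and apply Doob's inequality and \eqref{eq-peel} conditionally on $\mathcal G_0$. This shows that $\Xi'=|M_n|/\sqrt{b^2+V_n^2}$ satisfies $\E[\Xi'^2\mid\mathcal G_0]\le20\sigma^2/b$.

We have $V_n=\int(y+\xi(g(\psi)))\,d\varpi$. Therefore $|V_n-\int y\,d\varpi|\le\Xi W$ and $\sqrt{b^2+V_n^2}\le(1+\Xi)W$. Write the contribution of the initial infectives to $G^N(t)$ as $m\bar\Lambda(t)(1-\gamma)$, where $\E\gamma^2\le\sigma^2/m$. Since $\tau_i\le\hat\tau_i$,
\begin{equation}\label{eq-lower}
\frac{G^N(t)}{\bar\Lambda(t)}\ge m(1-\gamma)+V_n+M_n\ge m(1-\gamma)+\int y\,d\varpi-\zeta W,
\end{equation}
where $\zeta=\Xi+(1+\Xi)\Xi'$. As $\Xi$ is $\mathcal G_0$-measurable and $b\ge1$, we have $\E\zeta^2\le C(1+\sigma^2)/b$.

\emph{The gain from concavity.} Multiply the inequality $g(\phi)\le g(\psi)+(\phi-\psi)e^{-\psi}$ by $1-X$. This gives
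\[
(1-X)g(\phi)\le g(\psi)-X\big(g(\psi)-\psi e^{-\psi}\big).
\]
Comparing derivatives shows that $g(\psi)-\psi e^{-\psi}\ge g(\psi)^2/2$. Since $n\le B$, we obtain $q-y\le X(q-y^2/(2B))$. With \eqref{eq-lower},
\[
\frac{G(t)-G^N(t)}{\bar\Lambda(t)}\le m\gamma+\int X\Big(q-\frac{y^2}{2B}\Big)d\varpi+\zeta W .
\]
Apply the Cauchy--Schwarz inequality with the nonnegative weights $m/2$, $(q-y^2/(2B))\,d\varpi$ and $W^2/(2B)$. By the choice of $b$, their total is exactly $G(t)/\bar\Lambda(t)$. Thus
\[
\frac{((G(t)-G^N(t))^+)^2}{\bar\Lambda(t)G(t)}\le2m\gamma^2+\int X^2q\,d\varpi+2B\zeta^2 .
\]
The first and last terms together have mean at most $C(1+\sigma^2)\sqrt{B/m}\le m\Delta$, which fixes the constant in $\Delta$. Restore the index and put $D_l=(\E X_l^2-\Delta)^+$. Using $g(\phi)\le\phi$, we get
\[
\frac{\E((G_l(t)-G^N_l(t))^+)^2}{G_l(t)}\le\Delta G_l(t)+n_l\int_0^t\bar\lambda(t-s)\phi_l(s)D_l(s)ds .
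\]

\emph{Summing over locations.} By Cauchy--Schwarz again, $\phi_kX_k^2\le\sum_lw_{kl}((G_l-G^N_l)^+)^2/G_l$. Hence
\[
\phi_k(t)D_k(t)\le\sum_lw_{kl}n_l\int_0^t\bar\lambda(t-s)\phi_l(s)D_l(s)ds .
\]
This inequality has no forcing term. However large the $w_{kl}$ are, Gronwall's lemma gives $\max_k\phi_kD_k=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-universal}(i)]
By Lemmas \ref{lem-mean} and \ref{lem-main},
\[
\E|\Phi^N_k(s)-\phi_k(s)|\le2\E(\phi_k(s)-\Phi^N_k(s))^+\le2\sqrt\Delta\,\phi_k(s).
\]
Concavity gives $|g(\theta\phi)-g(\phi)|\le|\theta-1|$ for $\theta\ge0$, so $\E|g(\Phi^N_k(s))-g(\phi_k(s))|\le2\sqrt\Delta$. By \eqref{eq-emp}, and since $B_k^{-1/2}\le\delta$,
\[
\sup_s\sum_{j\in\cS_k}\P\big(\one_{\tau_j\le s}\ne\one_{\tilde\tau_j\le s}\big)\le2n_k\sqrt\Delta+8\sqrt{n_k}\le C(1+\sigma)\delta B_k .
\]
By the independence in Lemma \ref{lem-mean}, the same bound holds with $s$ replaced by $t-\eta_j$. The compartments built from the $\tilde\tau_j$ are sums of independent indicators, with variance at most $B_k$. This proves the first bound, which extends to left limits in $t$.

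For the second bound, recall that $S$ and $R$ are monotone in both models. Given $J\ge1$, choose $O(J)$ times such that $S_k$ and $R_k$ vary by at most $B_k/J$ on the open intervals between them. Then $\E\sup_t\cE_k(t)\le C(J(1+\sigma)\delta+1/J)$. Optimizing in $J$, and using $\cE_k\le2$, gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-universal}(ii)]
We make location $1$ critical and let it drive the others. Rescale so that $\bar\Lambda(\infty)=1$, put $n=B-m$, and let $\phi_*>0$ solve $n(\phi_*-g(\phi_*))=m$. Since $m\le n$, we have $\phi_*\le2$ and $\phi_*\asymp\sqrt{m/B}$. Take $w_{11}=1/n$, $w_{k1}=1/(n\phi_*)$ for $k\ge2$, and all other entries zero. Then $\phi_1(\infty)=\phi_*$, while $\phi_k(\infty)=1$ and $\Phi^N_k=\Phi^N_1/\phi_*$ for $k\ge2$.

Let $\ep=\min(1,\delta)/2$, $\psi=(1-\ep)\phi_*$ and
\[
Y=\sum_{j\in\cT_1}\Lambda_j(\infty)+\sum_{j\in\cS_1}\Lambda_j(\infty)\one_{U_j\le g(\psi)} .
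\]
If $Y<n\psi$, then $\Phi^N_1$ never reaches $\psi$: at the first time it did, we would have $n\psi=G^N_1\le Y$. Moreover
\[
\E Y-n\psi=n\int_\psi^{\phi_*}g(u)du\le C\ep m\le C(mB)^{1/4},\qquad\Var Y\ge ng(\psi)e^{-\psi}\ge c\sqrt{mB}.
\]
Since $\E\Lambda(\infty)^2<\infty$ and $m+ng(\psi)\le C\Var Y$, Lindeberg's condition holds as $B\to\infty$, along any choice of $m$. By the central limit theorem, $\P(Y<n\psi)\ge c$ for $B\ge B_*$.

Given the marks and thresholds at location $1$, the variable $S^N_k(\infty)$, $k\ge2$, has mean $n\exp(-\Phi^N_1(\infty)/\phi_*)$. On $\{Y<n\psi\}$ this exceeds $S_k(\infty)=n/e$ by at least $n\ep/e$. Jensen's inequality gives $\E\,\cE_k(\infty)\ge c\ep$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-rate}}

\begin{lemma}\label{lem-max}
{\rm(a)} If $Y_j$ are independent, nonnegative, nondecreasing, right-continuous processes, then $\E\sup_t|\sum_j(Y_j(t)-\E Y_j(t))|\le C(\sum_j\E Y_j(\infty)^2)^{1/2}$.

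{\rm(b)} Let $L_j$ be i.i.d.\ random measures on $\R_+$, independent of the $U_j$, with total mass $H_j\in L^2$. For $r\ge0$ and a nondecreasing continuous function $p$, put
\[
F^r_j(t,\theta)=\int_{[0,t-r]}\one_{U_j\le p(t-a)+\theta}\,L_j(da).
\]
Then $\E\sup_{t\ge0,\,|\theta|\le1}|\sum_{j\le n}(F^r_j-\E F^r_j)(t,\theta)|\le C\sqrt n\,\|H_1\|_2$. In both parts $C$ is absolute.
\end{lemma}

\begin{proof}
(a) Let $H_j=Y_j(\infty)$. For $s<t$ we have $\sum_j(Y_j(t)-Y_j(s))^2\le\sum_jH_j(Y_j(t)-Y_j(s))$. So the curve $(Y_j(t))_j$ is covered by $C\ep^{-2}$ Euclidean balls of radius $\ep(\sum H_j^2)^{1/2}$. The claim follows by symmetrization and Dudley's entropy bound \cite[Lemma 2.3.6 and Corollary 2.2.8]{VW}.

(b) By \cite[Theorem 2.14.2]{VW}, it suffices to cover the class, for each $\ep\le1$, by $C\ep^{-4}$ brackets of $L^2$-size $C\ep\|H_1\|_2$. Drop the indices. The function $F\in[0,H]$ is nondecreasing in $t$ and in $\theta$. So is $\E[HF(t,\theta)]$, which is bounded by $\E H^2$ and is $\E H^2$-Lipschitz in $\theta$. Take a grid $(\theta_i)$ of mesh $\ep^2$. For each $i$, split $\R_+$ into $C\ep^{-2}$ points and intervals $J$ on which $\E[HF(\cdot,\theta_i)]$ oscillates by at most $\ep^2\E H^2$. The brackets with ends $F^-=\inf_JF(\cdot,\theta_i)$ and $F^+=\sup_JF(\cdot,\theta_{i+1})$ cover the class, and
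\[
\E(F^+-F^-)^2\le\E[H(F^+-F^-)]\le2\ep^2\E H^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-rate}]
Let $\kappa=(\min_kB_k)^{-1/2}$ and
\[
D_k(r)=\sup_{s\le r}|\Phi^N_k(s)-\phi_k(s)|,\qquad\Theta_k(r,r')=\sup_{r\le s\le r'}|g(\Phi^N_k(s))-g(\phi_k(s))| .
\]
Fix $r<r'\le\infty$. At location $l$, use Lemma \ref{lem-max}(b) with $L_j(da)=\lambda_j(a)da$ and $p=g(\phi_l)$. For $t\le r'$, the contribution of $j\in\cS_l$ to $G^N_l(t)$ is $\int_0^t\lambda_j(t-s)\one_{U_j\le g(\Phi^N_l(s))}ds$. It lies between the two quantities
\[
(F^0_j-F^r_j)(t,\pm\Theta_l(0,r))+F^r_j(t,\pm\Theta_l(r,r')).
\]
The initial infectives are handled by Lemma \ref{lem-max}(a). Since $\sum_lw_{kl}\sqrt{B_l}\le C_0\kappa$ and $\Theta_l(0,r)\le D_l(r)$, we obtain
\begin{equation}\label{eq-two}
\E D_k(r')\le C\kappa+C\max_l\E D_l(r)+\bar\Lambda(r'-r)\sum_lw_{kl}n_l\,\E\Theta_l(r,r').
\end{equation}
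Use $\Theta_l(r,r')\le D_l(r')$ and steps with $C_0\bar\Lambda(r'-r)\le1/2$. This gives $\max_k\E D_k(t_1)\le C(t_1)\kappa$ for every finite $t_1$.

For $\ep>0$, distinguishing whether $D_l(t_1)\le\ep$ gives
\[
\Theta_l(t_1,\infty)\le e^{\ep-\phi_l(t_1)}D_l(\infty)+D_l(t_1)/\ep .
\]
So \eqref{eq-two} with $r=t_1$ and $r'=\infty$ yields
\begin{equation}\label{eq-tail}
\E D_k(\infty)\le C(t_1,\ep)\kappa+\sum_lQ_{kl}\,\E D_l(\infty),\qquad Q_{kl}=e^{\ep-\phi_l(t_1)}\bar\Lambda(\infty)w_{kl}n_l .
\end{equation}

We now choose $t_1$ so that $Q$ is a contraction. Let $t_1=t_0+JM$ and $V_k=\sum_{i=0}^{J-1}\phi_k(t_0+iM)$. For $t_0\le s\le t_1$ we have $c_0\le\phi_l(s)\le C_0\bar\Lambda(\infty)$, and
\[
e^{-\phi_l(t_1)}\phi_l(s)\le\rho\,g(\phi_l(s)),\qquad\rho=\frac{c_0}{e^{c_0}-1}<1 .
\]
Also $\bar\Lambda(M)\sum_lw_{kl}n_lg(\phi_l(s))\le\phi_k(s+M)$ by \eqref{eq-det}. Therefore
\[
\sum_lQ_{kl}V_l\le\rho e^\ep\frac{\bar\Lambda(\infty)}{\bar\Lambda(M)}\sum_{i=1}^J\phi_k(t_0+iM)\le\rho e^\ep\frac{\bar\Lambda(\infty)}{\bar\Lambda(M)}\Big(1+\frac{C_0\bar\Lambda(\infty)}{Jc_0}\Big)V_k .
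\]
Choose $\ep$ small and $M,J$ large so that the last factor in front of $V_k$ is less than $1$. Divide \eqref{eq-tail} by $V_k$ and take the maximum over $k$. Since $Jc_0\le V_k\le JC_0\bar\Lambda(\infty)$, we get $\max_k\E D_k(\infty)\le C\kappa$.

Finally, for $j\in\cS_k$, the indicators $\one_{\tau_j\le t}$ and $\one_{\tau_j+\eta_j\le t}$ lie between the values $F^0_j(t,\pm\Theta_k(0,\infty))$, with $L_j=\delta_0$ and $L_j=\delta_{\eta_j}$ respectively. Lemma \ref{lem-max}, with part (a) for the initial infectives, gives $\E\sup_t\cE_k(t)\le C(\E D_k(\infty)+B_k^{-1/2})\le C\kappa$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AD} H.~Andersson and B.~Djehiche. Limit theorems for multitype epidemics. \emph{Stochastic Process. Appl.} 56 (1995), 57--75.
\bibitem{BC} F.~Ball and D.~Clancy. The final size and severity of a generalised stochastic multitype epidemic model. \emph{Adv. Appl. Probab.} 25 (1993), 721--736.
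\bibitem{BR} A.~D. Barbour and G.~Reinert. Approximating the epidemic curve. \emph{Electron. J. Probab.} 18 (2013), no.~54.
\bibitem{BJR} B.~Bollob\'as, S.~Janson and O.~Riordan. The phase transition in inhomogeneous random graphs. \emph{Random Structures Algorithms} 31 (2007), 3--122.
\bibitem{BCDI} M.~Bootsma, D.~Chan, O.~Diekmann and H.~Inaba. The effect of host population heterogeneity on epidemic outbreaks. arXiv:2308.06593.
\bibitem{BHI} C.~Borgs, K.~Huang and C.~Ikeokwu. A law of large numbers for SIR on the stochastic block model: a proof via herd immunity. arXiv:2410.07097.
\bibitem{Die} O.~Diekmann. Thresholds and travelling waves for the geographical spread of infection. \emph{J. Math. Biol.} 6 (1978), 109--130.
\bibitem{DFS} J.-J. Duchamps, F.~Foutel-Rodier and E.~Schertzer. General epidemiological models: law of large numbers and contact tracing. arXiv:2106.13135.
\bibitem{FPP} R.~Forien, G.~Pang and \'E.~Pardoux. Multi-patch multi-group epidemic model with varying infectivity. arXiv:2111.06231.
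\bibitem{KP} A.~Kanga and \'E.~Pardoux. Spatial SIR epidemic model with varying infectivity in an unbounded domain: law of large numbers. arXiv:2511.12350.
\bibitem{KR} D.~Keliger and B.~R\'ath. Concentration and mean field approximation results for Markov processes on large networks. arXiv:2408.16908.
\bibitem{Ken} D.~G. Kendall. Mathematical models of the spread of infection. In \emph{Mathematics and Computer Science in Biology and Medicine}, HMSO, 1965, 213--225.
\bibitem{KRu} M.~G. Krein and M.~A. Rutman. Linear operators leaving invariant a cone in a Banach space. \emph{Uspekhi Mat. Nauk} 3 (1948), 3--95.
\bibitem{ML} A.~Martin-L\"of. The final size of a nearly critical epidemic, and the first passage time of a Wiener process to a parabolic barrier. \emph{J. Appl. Probab.} 35 (1998), 671--682.
\bibitem{PP} G.~Pang and \'E.~Pardoux. Spatially dense stochastic epidemic models with infection-age dependent infectivity. arXiv:2304.05211.
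\bibitem{PPV} G.~Pang, \'E.~Pardoux and A.~Velleret. Stochastic heterogeneous SIR model with infection-age dependent infectivity on large random graphs. arXiv:2502.04225.
\bibitem{Sel} T.~Sellke. On the asymptotic distribution of the size of a stochastic epidemic. \emph{J. Appl. Probab.} 20 (1983), 390--394.
\bibitem{Thi} H.~R. Thieme. A model for the spatial spread of an epidemic. \emph{J. Math. Biol.} 4 (1977), 337--351.
\bibitem{VW} A.~W. van der Vaart and J.~A. Wellner. \emph{Weak Convergence and Empirical Processes}. Springer, 1996.
\bibitem{WBS} R.~R. Wilkinson, F.~G. Ball and K.~J. Sharkey. The deterministic Kermack--McKendrick model bounds the general stochastic epidemic. arXiv:1602.01730.
\end{thebibliography}

\end{document}
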